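\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{prob}[defin]{Problem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{thm}[defin]{Theorem}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sig}{\boldsymbol\Sigma}

\title{Productively Lindel\"of spaces and analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the productively Lindel\"of metrizable spaces in a model
with no Michael spaces. The main results are:
(1) Relative to an inaccessible cardinal, it is consistent that a
metrizable space is productively Lindel\"of if and only if it is
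analytic.
(2) Relative to ZFC alone, it is consistent that there are no Michael
spaces and that a metrizable space is productively Lindel\"of if and
only if each of its uncountable subsets has uncountably many points
in some compact subset.
(3) In the model of (1), the same equivalence holds for regular
spaces with a countable network.
\end{abstract}

\maketitle

\section{Productively Lindel\"of spaces}

This paper concerns the following notion and the problem attached
to it.

\begin{defin}
A topological space $X$ is \emph{productively Lindel\"of} if
$X\times Y$ is Lindel\"of for every Lindel\"of space $Y$.
\end{defin}

\begin{prob}[Tamano; see {\cite[Problem 5]{przy}}]
\label{tamano}
Which spaces are productively Lindel\"of?
\end{prob}

For regular spaces, L. Aurichi and L. Zdomskyy \cite{az} found in ZFC
an equivalent condition, stated in terms of Lindel\"of families of
open covers. Which sets of reals satisfy it depends on the model of
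set theory. The classical answer is:

\begin{thm}[Michael \cite{michael71}, Alster \cite{alster}]
\label{ch}
Under the Continuum Hypothesis, a metrizable space is productively
Lindel\"of if and only if it is $\sigma$-compact.
\end{thm}

A space is \emph{Alster} if it is covered by countably many members
of any family of $G_\delta$ sets such that each compact subset lies
in a member of the family. L. Aurichi and R. Dias \cite{ad} related
this property to topological games, obtaining the middle arrow of the
following chain for regular spaces:
$$
\sigma\text{-compact}\ \rightarrow\
\text{Two}\uparrow\text{Menger game}\ \rightarrow\
\text{Alster}\ \rightarrow\ \text{productively Lindel\"of}.
$$
Their diagram continues to the Menger property, provided that there
is a \emph{Michael space}, i.e.\ a Lindel\"of space whose product
with $\omega^\omega$ is not Lindel\"of. This last implication is due
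to D. Repov\v s and L. Zdomskyy \cite{rz1}, who also obtained the
Hurewicz property from $\mathrm{add}(\mathcal M)=\mathfrak d$
\cite{rz2}. All of these restrictions on productively Lindel\"of
spaces rest on hypotheses that provide a Michael space. Very
recently, it was shown that there may be none:

\begin{thm}[Fernandes--Mezabarba \cite{fm}]
\label{fm}
It is consistent with $\mathrm{ZFC}$ that $\omega^\omega$ is
productively Lindel\"of.
\end{thm}

Call a space \emph{analytic} if it is a continuous image of a Polish
space. As noted in \cite{fm}, if there are no Michael spaces then
every analytic space is productively Lindel\"of. We shall prove that
there may be no other metrizable examples. This gives a second
complete answer to the metrizable case of Problem \ref{tamano}, in
which analytic sets take the place of the $\sigma$-compact sets of
Theorem \ref{ch}. The link between products and definability is the
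next property.

\begin{defin}
A topological space $X$ has \emph{compact calibre $\omega_1$} if
every uncountable subset of $X$ has uncountably many points in some
compact subset of $X$.
\end{defin}

\begin{thm}
\label{main}
Assume the Continuum Hypothesis. There is a proper $\aleph_2$-c.c.\
poset $\PP$ forcing that there are no Michael spaces and that the
following are equivalent for every metrizable space $X$:
\begin{itemize}
\item[$(a)$] $X$ is productively Lindel\"of;
\item[$(b)$] $X$ has compact calibre $\omega_1$.
\end{itemize}
It also forces that every such $X$ is homeomorphic to a $\Sig^1_2$
subset of $[0,1]^\omega$. If the ground model is obtained from $L$ by
the L\'evy collapse of an inaccessible cardinal to $\omega_1$, then
$\PP$ forces that $(a)$ and $(b)$ are equivalent to:
\begin{itemize}
\item[$(c)$] $X$ is analytic.
\end{itemize}
\end{thm}

The proof is organized as follows:
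\begin{itemize}
\item[$\cdot$] we describe a class of tree forcings that are proper
over arbitrary countable transitive models (Section \ref{sec.trees});
\item[$\cdot$] we show that an iteration of one such forcing leaves
no Michael spaces (Theorem \ref{nomichael});
\item[$\cdot$] we show that after this iteration sets of compact
calibre $\omega_1$ are $\Sig^1_2$ (Corollary \ref{sigma12}), and even
analytic if we start from the L\'evy collapse (Corollary
\ref{sigma11}).
\end{itemize}

The second item reproves Theorem \ref{fm}. Propositions \ref{propA}
and \ref{propB} are modelled on the statements of Theorems 1.5 and
1.3 of \cite{fm}, and the argument in two cases that combines them is
due to Fernandes and Mezabarba. We construct the posets here because
the third item needs them to have a particular form. The norms are in
the style of \cite{rs}. The plan of Section \ref{sec.analytic} is in
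the spirit of the work of Kunen and Miller \cite{km} and Becker
\cite{becker} on sets whose traces on compact sets are definable.

We record two standard facts. The first is Michael's construction
\cite{michael63}; see also \cite{aajt}.

\begin{lemma}[Michael]
\label{necessary}
Every productively Lindel\"of metrizable space has compact calibre
$\omega_1$.
\end{lemma}

\begin{proof}
We may assume that $X\subseteq[0,1]^\omega$. Suppose that an
uncountable $A\subseteq X$ meets each compact subset of $X$ in a
countable set. Let $Y=([0,1]^\omega\setminus X)\cup A$, with the
points of $A$ made isolated. Every neighbourhood of $Y\setminus A$ is
cocountable in $Y$, so $Y$ is a regular Lindel\"of space. But
$\{(x,x):x\in A\}$ is closed and discrete in $X\times Y$.
\end{proof}

\begin{lemma}
\label{aleph1}
If $X$ has compact calibre $\omega_1$ and $Y$ is Lindel\"of, then
every open cover of $X\times Y$ of size $\aleph_1$ has a countable
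subcover.
\end{lemma}

\begin{proof}
If $\{U_\alpha:\alpha<\omega_1\}$ is a counterexample, pick
$(x_\alpha,y_\alpha)\notin\bigcup_{\beta<\alpha}U_\beta$. Some
compact $K\subseteq X$ contains $x_\alpha$ for uncountably many
$\alpha$. Then $K\times Y$ is not Lindel\"of, which is absurd.
\end{proof}

\section{Normed trees}
\label{sec.trees}

A \emph{width} is a function $w:\omega\to\omega\setminus\{0\}$ that
tends to infinity. A set $Y\subseteq\omega^\omega$ is
\emph{$w$-narrow} if $|\{y(n):y\in Y\}|\le w(n)$ for all $n$. The
letter $\ell$ will stand for an arbitrary element of $\omega^\omega$.
An extension of $V$ has the \emph{Laver property} if, for each
$\ell\in V$ and each width $w\in V$, every $y\in\prod_n\ell(n)$ of
the extension belongs to some $\prod_nS(n)$ with $S\in V$ and
$|S(n)|\le w(n)$.

\begin{defin}
A family $\mathcal C$ of nonempty subsets of a countable set, closed
under supersets, is a \emph{thin coideal} if, for every
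$E\in\mathcal C$, every map $e\mapsto y_e$ from $E$ to
$\prod_n\ell(n)$ and every width $w$, there is $E'\subseteq E$ in
$\mathcal C$ such that $\{y_e:e\in E'\}$ is $w$-narrow.
\end{defin}

In statements of this kind it is enough to treat the width $(n+1)^2$.
Indeed, given $w$, choose $0=m_0<m_1<\cdots$ with $w(n)\ge(k+1)^2$
for $n\ge m_k$, and replace each $y$ by $(y\res m_{k+1})_{k\in\omega}$.

Taking $w(0)=1$, we see that whenever a member of a thin coideal is
split into finitely many parts, one of the parts is in the coideal. A
finite union of thin coideals is a thin coideal. The nonempty sets
form a thin coideal. So do the infinite sets, since an infinite $E$
contains distinct $e_0,e_1,\dots$ with $y_{e_k}(n)=y_{e_n}(n)$ for
all $k\ge n$.

Our trees are nonempty, consist of finite sequences of hereditarily
finite sets, and have no terminal nodes unless we say otherwise. We
write $[T]$ for the set of branches of $T$, $\suc_T(s)$ for the set
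of immediate successors of $s$, and $T_s$ for the subtree of nodes
comparable with $s$.

\begin{lemma}
\label{narrow}
Let $T$ be a tree and, for each $s\in T$, let $\mathcal C_s$ be a
thin coideal containing $\suc_T(s)$. Let $f:[T]\to\prod_n\ell(n)$ be
continuous and let $w$ be a width. Then there is a subtree $T'$ such
that $\suc_{T'}(s)\in\mathcal C_s$ for all $s\in T'$ and the image of
$[T']$ under $f$ is $w$-narrow.
\end{lemma}

\begin{proof}
Say that a subtree $S\subseteq T_s$ is \emph{full above $s$} if
$\suc_S(t)\in\mathcal C_t$ whenever $s\subseteq t\in S$.

\emph{Claim.} If $S$ is full above $s$ and $k\in\omega$, then $S$ has
a subtree, full above $s$, on whose branches $f(x)\res k$ is
constant.

Call $t\supseteq s$ good if $S_t$ has such a subtree that is full
above $t$. If all immediate successors of $t$ are good, then those
giving some fixed value form a set in $\mathcal C_t$, so $t$ is good.
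Thus, if $s$ is not good, some branch has no good node above $s$.
This contradicts the continuity of $f$ and proves the Claim.

Fix an injection $m:T\to\omega$ that increases along branches, with
$m(\emptyset)=0$. We recursively select nodes $s$ and trees $S^s$
full above $s$, starting with $S^\emptyset=T$. Given $S^s$ and
$t\in\suc_{S^s}(s)$, the Claim yields a point $y_t$ and a decreasing
sequence of subtrees $S^{t,k}$ of $(S^s)_t$, full above $t$, with
$f(x)\res k=y_t\res k$ for all $x\in[S^{t,k}]$. Choose
$E_s\subseteq\suc_{S^s}(s)$ in $\mathcal C_s$ such that
$\{y_t:t\in E_s\}$ is $(n+1)$-narrow. Select the nodes $t\in E_s$,
and put $S^t=S^{t,m(t)}$.

Let $T'$ be the tree of selected nodes. Given $x\in[T']$ and
$n\in\omega$, let $s$ be the longest initial segment of $x$ with
$m(s)\le n$, and let $t$ be the next one. Then $f(x)(n)=y_t(n)$.
There are at most $n+1$ possibilities for $s$, hence at most
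$(n+1)^2$ for $f(x)(n)$.
\end{proof}

\begin{corol}
\label{fubini}
Let $T$ be a tree of finite height with a thin coideal $\mathcal C_s$
on $\suc_T(s)$ at each non-terminal node $s$. Consider the subtrees
$T'$ such that $\suc_{T'}(s)\in\mathcal C_s$ for every $s\in T'$ that
is non-terminal in $T$. The sets of terminal nodes of $T$ that
include all terminal nodes of some such $T'$ form a thin coideal.
\end{corol}

\begin{proof}
Prolong each terminal node by a single branch and apply Lemma
\ref{narrow}.
\end{proof}

\begin{defin}
A \emph{normed tree} is a tree $\TT$ together with, for each
$s\in\TT$, thin coideals
$\mathcal C^1_s\supseteq\mathcal C^2_s\supseteq\cdots$ on
$\suc_\TT(s)$, all but finitely many of them empty. The \emph{norm}
of $E\subseteq\suc_\TT(s)$ is the largest $r$ with
$E\in\mathcal C^r_s$, or $0$ if there is none. A subtree $T$ is
\emph{$m$-large above} $s\in T$ if $\suc_T(t)$ has norm at least $m$
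whenever $s\subseteq t\in T$.

The poset $\QQ(\TT)$, ordered by inclusion, consists of the subtrees
$T$ such that, for every $m$, each branch of $T$ has an initial
segment above which $T$ is $m$-large. We require that
$\TT\in\QQ(\TT)$.
\end{defin}

This poset adds a generic branch $g$. A condition $S$ forces
$\dot g\in[T]$ only if $S\subseteq T$. Hence the generic filter
consists of the conditions that have $g$ as a branch.

\begin{lemma}
\label{step}
Let $T\in\QQ(\TT)$ be $m$-large above $s$, where $m\ge1$, and let $D$
be dense and open. Then there is a condition $S\subseteq T_s$,
$m$-large above $s$, each branch of which has an initial segment $u$
with $S_u\in D$.
\end{lemma}

\begin{proof}
Call a node $t\supseteq s$ of $T$ good if the conclusion holds with
$t$ in place of $s$, and bad otherwise. If the good successors of $t$
form a set of norm at least $m$, then the union of their witnesses
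shows that $t$ is good. So, if $t$ is bad, its bad successors form a
set with the same norm as $\suc_T(t)$.

Suppose that $s$ is bad. Then the nodes reached from $s$ through bad
nodes determine a condition. Extend it to $S\in D$, and choose
$t\supseteq s$ in $S$ above which $S$ is $m$-large. Then $S_t$ shows
that $t$ is good, a contradiction.
\end{proof}

By a \emph{candidate} we mean a countable transitive model of ZFC
without the power set axiom, plus ``$\beth_\omega$ exists''. The
transitive collapse of a countable $N\prec H(\theta)$, for a large
regular $\theta$, is a candidate. So are the extensions of a
candidate by the posets considered below.

\begin{lemma}
\label{fusion}
Let $M$ be a candidate. Suppose that $\TT^M$ is a normed tree in $M$
that has the same nodes as $\TT$, and whose norms do not exceed those
of $\TT$. In $M$, let $T\in\QQ(\TT^M)$ be $1$-large above $s$. Then
there is $T'\in\QQ(\TT)$, with $T'\subseteq T_s$ and $1$-large above
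$s$, such that every branch of $T'$, in any extension of the
universe, is generic over $M$. Moreover, for each dense open
$D\in M$, every branch of $T'$ has an initial segment $t$ such that
$T'_t$ is included in a member of $D$.
\end{lemma}

\begin{proof}
List the dense open subsets of $\QQ(\TT^M)^M$ in $M$ as
$D_1,D_2,\dots$. We define antichains $\Phi_m$ of nodes and, for
$t\in\Phi_m$, conditions $T^t$ of $M$ that are $m$-large above $t$ in
$M$. Start with $\Phi_1=\{s\}$ and $T^s=T_s$.

Given $t\in\Phi_m$, apply Lemma \ref{step} in $M$ to $T^t$ and $D_m$,
obtaining $S$. Put into $\Phi_{m+1}$ the minimal nodes
$u\supsetneq t$ such that $S_u\in D_m$ and $S$ is $(m+1)$-large above
$u$ in $M$, and let $T^u=S_u$. Every branch of $S$ passes through
such a node. This holds in $M$, and therefore everywhere, by the
absoluteness of well-foundedness.

Let $T'$ be the downward closure of $\bigcup_m\Phi_m$. From $t$ up to
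$\Phi_{m+1}$, it has the same successor sets as the corresponding
$S$. Thus $T'$ is $m$-large above each node of $\Phi_m$. Every branch
of $T'$ meets every $\Phi_m$, so $T'$ is a condition. Finally,
$T'_t\subseteq T^t$, and the conditions $T^t$ met along a branch
decrease and generate an $M$-generic filter.
\end{proof}

\begin{prop}
\label{laver}
The poset $\QQ(\TT)$ is proper and has the Laver property. More
precisely, let $T$ be $1$-large above $s$ and force
$\dot y\in\prod_n\ell(n)$, and let $w$ be a width. Then there is a
condition $T'\subseteq T$, $1$-large above $s$, such that:
\begin{itemize}
\item[$(i)$] for each $n$, at most $w(n)$ values of $\dot y(n)$ are
possible below $T'$;
\item[$(ii)$] $T'_u$ decides $\dot y(i)$ whenever $u\in T'$ has
length $i$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma \ref{fusion} to the collapse of a countable
$N\prec H(\theta)$ containing the given objects. The resulting
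condition is $N$-generic, and it forces $\dot y=f(\dot g)$ for a
continuous $f$. To each of its nodes $t$ attach the coideal
$\mathcal C^r_t$, where $r$ is the norm of its set of successors; if
$r=0$, attach the coideal of nonempty sets. Lemma \ref{narrow} gives
$(i)$ without lowering any norm.

For $(ii)$, go through $i=0,1,\dots$ and apply the Claim in the proof
of that lemma above each node of length $i$, making $f(x)(i)$
constant there. No norm is lowered, and each successor set is changed
only finitely many times.
\end{proof}

\section{Michael spaces}
\label{sec.michael}

We identify the irrationals with $[\omega]^\omega$. For
$x\in[\omega]^\omega$, let $\nu_x(k)$ be the least element of $x$
above $k$. The sets
$$
D(f)=\{x\in[\omega]^\omega:\nu_x\le^*f\}\qquad(f\in\omega^\omega)
$$
are $\sigma$-compact. We write $\exists^*A\,\varphi(A)$ if
$\{A\in[\omega]^\omega:\varphi(A)\}$ is included in no $D(f)$. Finite
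subsets of $\omega$ are identified with their increasing
enumerations. A tree of such sets is \emph{superperfect} if each node
extends to an infinitely branching node.

\begin{thm}[Kechris \cite{kechris77}]
\label{kechris}
Let $\varphi$ be a $\Sigma^1_1$ formula with parameters. Then
$\exists^*A\,\varphi(A)$ holds if and only if $\varphi$ holds for all
branches of some superperfect tree. Moreover,
$\exists^*A\,\varphi(A)$ is equivalent to a $\Sigma^1_1$ formula,
uniformly in the parameters.
\end{thm}

Miller forcing consists of the superperfect trees. It is proper, has
the Laver property, and adds a set that belongs to no $D(f)$ with $f$
in the ground model \cite{bj}. By Theorem \ref{kechris}, absoluteness
and induction on $d$, for every $\Sigma^1_1$ formula $\varphi$ we
have
\begin{equation}
\label{miller}
\exists^*A_1\dots\exists^*A_d\,\varphi(A_1,\dots,A_d)
\iff
\text{some condition forces }\varphi(\dot m_1,\dots,\dot m_d),
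\end{equation}
where $m_1,\dots,m_d$ are the sets added by the $d$-step iteration of
Miller forcing.

Let $\Pi(n,j)$ be the set of $j$-tuples of nonempty finite subsets of
$(n,\infty)$ with a common maximum $n'$. We call such a tuple a
\emph{piece} that \emph{starts} at $n$ and \emph{ends} at $n'$. For
infinite $A_1,\dots,A_j\subseteq\omega$, put
$$
\tr_n(A_1,\dots,A_j)=
\bigl\{(A_t\cap(n,n'])_{1\le t\le j}:
n<n'\in A_1\cap\dots\cap A_j\bigr\}.
$$

\begin{defin}
For $0\le a\le j$, let $\mathcal K(n,j,a)$ be the family of all
$E\subseteq\Pi(n,j)$ such that
$$
\exists A_1\dots\exists A_a\,\exists^*A_{a+1}\dots\exists^*A_j\
\bigl(E\cap\tr_n(A_1,\dots,A_j)\text{ is infinite}\bigr).
$$
Let $\mathcal L(n)$ be the family of all $E\subseteq\Pi(n,1)$ for
which there is a tree of finite subsets of $(n,\infty)$, with every
node infinitely branching, such that $E\cap\tr_n(A)$ is infinite for
each of its branches $A$.
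\end{defin}

Note that
$\Pi(n,j)\in\mathcal K(n,j,0)\subseteq\dots\subseteq\mathcal K(n,j,j)$
and $\Pi(n,1)\in\mathcal L(n)\subseteq\mathcal K(n,1,1)$.

\begin{lemma}
\label{coideals}
These families are thin coideals, and membership in them is upwards
absolute from candidates.
\end{lemma}

\begin{proof}
Membership in $\mathcal K(n,j,a)$ is $\Sigma^1_1$, and membership in
$\mathcal L(n)$ is $\Sigma^1_2$. This gives the second assertion.

Let $E\in\mathcal K(n,j,a)$ and $e\mapsto y_e\in\prod_k\ell(k)$ be
given, and fix witnesses $A_1,\dots,A_a$. By (\ref{miller}), some
condition of a finite iteration of Miller forcing forces that $E$ has
infinite intersection with
$\dot R=\tr_n(A_1,\dots,A_a,\dot m_1,\dots,\dot m_{j-a})$. In the
extension there are sets $S(k)\subseteq\ell(k)$, with
$|S(k)|\le k+1$, such that $y_e\in\prod_kS(k)$ for infinitely many
$e\in E\cap R$. Apply the Laver property, with width $k+1$, to the
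sequence $S$. We get a stronger condition and a ground model sequence
$S'$, with $|S'(k)|\le(k+1)^2$, such that $\dot S(k)\subseteq S'(k)$
is forced for all $k$. By (\ref{miller}), the set
$E'=\{e\in E:y_e\in\prod_kS'(k)\}$ belongs to $\mathcal K(n,j,a)$.

For $\mathcal L(n)$, make the tree of all finite subsets of
$(n,\infty)$ into a normed tree: a set of successors of $s$ has norm
$|s|+1$ if it is infinite, and $0$ otherwise. The trees in the
definition of $\mathcal L(n)$ are the conditions that are $1$-large
above $\emptyset$. Repeat the argument, using Proposition
\ref{laver}, to obtain such a tree forcing that
$E'\cap\tr_n(\dot g)$ is infinite. Lemma \ref{fusion}, applied to the
collapse of an elementary submodel, then gives a witness to
$E'\in\mathcal L(n)$.
\end{proof}

We now define two normed trees. In both, a \emph{position} is a
finite sequence $\sigma$ of pieces, the first starting at $0$ and
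each later one starting where the previous one ends. We write
$n_\sigma$ for the end of the last piece, with $n_\emptyset=0$. The
pieces are grouped into consecutive \emph{blocks} of prescribed
lengths $k_0,k_1,\dots$. The $j$-th place of a block, for
$1\le j\le k_i$, is its \emph{phase $j$}, and the number of
coordinates of a piece is prescribed by its phase. Observe that
\begin{equation}
\label{finite}
\text{for each $k$, only finitely many positions $\sigma$ have
$n_\sigma\le k$.}
\end{equation}

The nodes of length $i$ are the positions made of $i$ complete
blocks. A \emph{type} for block $i$ assigns a thin coideal of next
pieces to each position at which a phase of that block starts. A set
$E$ of successors of a node $u$ \emph{has} this type if there is a
tree of positions leading from $u$ through the block, with all its
terminal positions in $E$, in which the set of next pieces always
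belongs to the assigned coideal. By Corollary \ref{fubini}, the sets
having a given type form a thin coideal.

\begin{defin}
In the normed tree $\TT_{\mathsf A}$, we let $k_i=(i+1)^2$ and all
pieces have one coordinate. The types are the sets
$I\subseteq[1,k_i]$. At a position $\sigma$ starting phase $j$, the
type $I$ assigns $\mathcal L(n_\sigma)$ if $j\in I$, and
$\mathcal K(n_\sigma,1,1)$ otherwise. A set has norm at least $r\ge1$
if it has a type $I$ with $|I|\ge r(i+1)$.
\end{defin}

\begin{defin}
In the normed tree $\TT_{\mathsf B}$, we let $k_i=(i+2)^{i+1}$ and
the piece in phase $j$ has $j$ coordinates. The types are the
intervals $(a,b]\subseteq[1,k_i]$. At a position $\sigma$ starting
phase $j$, the type $(a,b]$ assigns $\mathcal K(n_\sigma,j,a)$ if
$j\in(a,b]$, and the coideal of nonempty sets otherwise. A set has
norm at least $r\ge1$ if it has a type $(a,b]$ with
$b-a+1\ge(i+2)^r$.
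\end{defin}

In both trees, the set of all successors of a node of length $i$ has
norm at least $i+1$. To \emph{prepare} a condition $T$ means to pass
to some $T_s$ that is $2$-large above $s$, to fix at each node above
$s$ a type and a tree of positions witnessing its norm, and to
discard the successors not given by that tree. We then consider only
positions that extend $s$. If we shrink a prepared condition so that
each norm drops by at most one, we obtain a condition.

For $f,q\in\omega^\omega$ and $x,Z\subseteq\omega$, put
$$
Z_f(x)=\{k:x\cap(k,f(k)]\neq\emptyset\},
$$
and say that $Z$ is \emph{$q$-thick} if $[n,q(n)]\subseteq Z$ for
infinitely many $n$. As usual, a set coded in one model is
reinterpreted in larger ones.

\begin{prop}
\label{propA}
Let $g$ be $\QQ(\TT_{\mathsf A})$-generic over $V$. There is a
$\sigma$-compact $F\subseteq[\omega]^\omega$, coded in $V[g]$, such
that:
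\begin{itemize}
\item[$(i)$] $[\omega]^\omega\cap V\subseteq F$;
\item[$(ii)$] if $x\in F$ lies in an extension of $V[g]$ with the
Laver property, then there is $f\in V$ such that $Z_f(x)$ is
$q$-thick for every $q\in V$.
\end{itemize}
\end{prop}

\begin{proof}
Say that $x\subseteq\omega$ \emph{fits} a piece $e\in\Pi(n,1)$ if $x$
meets $(u,v]$ for any two consecutive elements $u<v$ of
$\{n\}\cup e$. Let $F$ consist of the sets that fit some piece of all
but finitely many blocks of $g$. Then $F$ is $\sigma$-compact and its
members are infinite.

$(i)$ Let $x\in V$ be infinite, and prepare a given condition. If
$E\in\mathcal L(n)$, then the pieces in $E$ that $x$ fits still form
a member of $\mathcal L(n)$: remove finitely many successors of each
node of the witnessing tree. Doing this in every phase that belongs
to its type, we obtain a condition forcing $x\in\dot F$.

$(ii)$ First note that, for each $q\in V$,
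\begin{equation}
\label{long}
\text{almost every piece $e\in\Pi(n,1)$ of $g$ has two elements above
$q(n)$.}
\end{equation}
This follows by density, since discarding the other pieces removes
only finitely many members of each $\tr_n(A)$, and so lowers no norm.

By the Laver property, there is $S\in V[g]$, with
$S(i)\subseteq[1,k_i]$ and $|S(i)|\le i+1$, such that for almost all
$i$ the set $x$ fits the piece of block $i$ in some phase
$j\in S(i)$. We now give a density argument in $V$ for a name
$\dot S$.

Take a prepared condition whose nodes of length $i$ decide
$\dot S(i)$, as in Proposition \ref{laver}$(ii)$. Replace each type
$I$ by $I\setminus S(i)$. At each position $\sigma$ that starts a
phase in $S(i)$, choose $A_\sigma$ such that $\tr_{n_\sigma}(A_\sigma)$
contains infinitely many of the available pieces, and keep only
those. Each norm drops by at most one. By (\ref{finite}), there is
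$f\in V$ such that $A_\sigma$ has two elements in $(k,f(k)]$ whenever
$n_\sigma\le k$.

By density, we may assume that such a condition is in the generic
filter. Fix $q\in V$. For large $i$, let $e\in\Pi(n,1)$ be a piece of
block $i$, in a phase from $S(i)$, that $x$ fits. For
$k\in[n,q(n)]$, the first two elements above $k$ of the corresponding
$A_\sigma$ belong to $e$ by (\ref{long}), and they are at most
$f(k)$. Hence $[n,q(n)]\subseteq Z_f(x)$.
\end{proof}

\begin{prop}
\label{propB}
Let $g$ be $\QQ(\TT_{\mathsf B})$-generic over $V$. There is a
$\sigma$-compact $F\subseteq[\omega]^\omega$, coded in $V[g]$, such
that:
\begin{itemize}
\item[$(i)$] $F$ meets every family $\mathcal Z\in V$ that has a
$q$-thick member for each $q\in V$;
\item[$(ii)$] if $x\in F$ lies in an extension of $V[g]$ with the
Laver property, then $x\in D(f)$ for some $f\in V$.
\end{itemize}
\end{prop}

\begin{proof}
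For $1\le t\le k_i$, define \emph{thread $t$} of block $i$ as the
union of the following sets. If the piece in phase $j$ starts at $n$
and ends at $n'$, take the whole interval $(n,n']$ when $j<t$, and
take the $t$-th coordinate of the piece when $j\ge t$. Thus every
thread contains the ends of all pieces of its block. Let $F$ consist
of the sets that include some thread of all but finitely many blocks
of $g$. Again $F$ is $\sigma$-compact and its members are infinite.

$(i)$ Prepare a given condition, and keep a single piece at each
position that starts a phase outside the type $(a,b]$ of its block.
Call the other positions \emph{active}. Every position $\tau$ has a
unique shortest active extension $\tau^+$, possibly $\tau$ itself.

At each active $\sigma$, fix witnesses $A^\sigma_1,\dots,A^\sigma_a$
for the available set of pieces. By Theorem \ref{kechris}, fix a
superperfect tree $P_\sigma$ whose branches are all admissible values
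of $A_{a+1}$, and a nonempty infinitely branching node
$v_\sigma\in P_\sigma$. By (\ref{finite}), there is $q$ with
$q(n)\ge n$ for all $n$ and
$$
q(n_\tau)\ge n_{\tau^+},\qquad q(n_\tau)\ge\max v_{\tau^+}
\qquad\text{for every position }\tau.
$$
Next, by dominating countably many functions, choose $q'$ with the
following property. For each active $\sigma$, each infinitely
branching $v\in P_\sigma$ and all large $n$, there is an infinitely
branching $v'\in P_\sigma$ properly extending $v$ such that
$[m,q(m)]\subseteq[n,q'(n)]$ for all $m\in v'\setminus v$.

Let $Z\in\mathcal Z$ be $q'$-thick, and put
$Z'=\{m:[m,q(m)]\subseteq Z\}\subseteq Z$. By the choice of $q'$,
each $P_\sigma$ has a branch $A^\sigma$ through $v_\sigma$ with
$A^\sigma\setminus v_\sigma\subseteq Z'$. At $\sigma$, keep only the
pieces whose coordinate $a+1$ is $A^\sigma\cap(n_\sigma,n']$ for some
$n'\in A^\sigma\setminus v_\sigma$. If $\sigma$ starts phase $j$,
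these pieces form a member of $\mathcal K(n_\sigma,j,a+1)$. The new
successor sets therefore have the types $(a+1,b]$, and we obtain a
condition $T'$.

Along a branch of $T'$, let $\tau$ be the position reached by adding
a piece at an active position. Then $n_\tau\in Z'$, so $Z$ includes
$[n_\tau,q(n_\tau)]$. Hence $Z$ includes both $(n_\tau,n_{\tau^+}]$
and the part of $A^{\tau^+}$ above $n_{\tau^+}$. It follows that $Z$
includes thread $a+1$ of all but finitely many blocks, where $(a,b]$
is the original type of the block. Thus $T'$ forces $Z\in\dot F$.

$(ii)$ By the Laver property, there is $S\in V[g]$, with
$|S(i)|\le i+1$, such that for almost all $i$ the set $x$ includes
some thread $t\in S(i)$ of block $i$. As before, take a prepared
condition whose nodes of length $i$ decide $\dot S(i)$. Each type
$(a,b]$ includes an interval $(a',b']$ disjoint from $S(i)$ with
$$
b'-a'+1\ge\frac{b-a+1}{i+2}.
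$$
At a position $\sigma$ that starts a phase outside $(a',b']$, keep a
single piece. If $\sigma$ starts a phase $j\in(a',b']$, the available
set belongs to $\mathcal K(n_\sigma,j,a')$. Fix witnesses
$A^\sigma_1,\dots,A^\sigma_{a'}$, and keep the pieces whose first
$a'$ coordinates are the sets $A^\sigma_t\cap(n_\sigma,n']$, where
$n'$ is the end of the piece. The new successor sets have the types
$(a',b']$, so each norm drops by at most one.

By (\ref{finite}), there is $f\in V$ with $f(k)>k$ such that,
whenever $n_\sigma\le k$, the number $f(k)$ bounds the end of the
single piece kept at $\sigma$ in the first case, and bounds all the
numbers $\nu_{A^\sigma_t}(k)$ in the second.

Let $t\in S(i)$. Either $t\le a'$, and then thread $t$ follows the
sets $A^\sigma_t$ in the phases from $(a',b']$; or $t>b'$, and then
it includes the whole intervals of those phases. In the remaining
phases it contains the end of the piece. So thread $t$ meets
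$(k,f(k)]$ for every $k$ from the start of block $i$ up to, but not
including, its end. By density, $x\in D(f)$ for some $f\in V$.
\end{proof}

From now on, $\TT$ is the normed tree obtained by joining copies of
$\TT_{\mathsf A}$ and $\TT_{\mathsf B}$ at a new root, where all
norms are $0$. Thus $\QQ=\QQ(\TT)$ chooses one of the two posets and
forces with it.

\begin{defin}
$\PP=\PP_{\omega_2}$ is the countable support iteration of $\QQ$ of
length $\omega_2$. We write $V_\alpha$ for the extension of $V$ by
$\PP_\alpha$, and $W$ for $V_{\omega_2}$.
\end{defin}

The iterands are proper, have the Laver property and have size at
most $\mathfrak c$. If $V$ satisfies CH, we therefore have the
following standard facts; see \cite{bj,goldstern}, and \cite{bs} for
(P3).
\begin{itemize}
\item[(P1)] $\PP$ is proper and $\aleph_2$-c.c., and CH holds in
$V_\alpha$ for $\alpha<\omega_2$. If $\delta\le\omega_2$ has
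uncountable cofinality, then every real of $V_\delta$ lies in some
$V_\alpha$ with $\alpha<\delta$.
\item[(P2)] For $\alpha<\omega_2$, $W$ is an extension of $V_\alpha$
by the poset $\PP$ as defined in $V_\alpha$. This extension has the
Laver property.
\item[(P3)] For each set of reals $R\in W$ there is a club
$C\subseteq\omega_2$ such that $R\cap V_\delta\in V_\delta$ for all
$\delta\in C$ of cofinality $\omega_1$.
\end{itemize}
Every club of $\omega_2$ in $W$ includes a club of $V$. Hence, by
density, each of the two posets is chosen at a stationary set of
stages of cofinality $\omega_1$.

\begin{thm}[cf.\ Fernandes--Mezabarba \cite{fm}]
\label{nomichael}
If $V$ satisfies $\mathrm{CH}$, then $[\omega]^\omega$ is
productively Lindel\"of in $W$.
\end{thm}

\begin{proof}
By (P1) and Proposition \ref{propA}$(i)$, $[\omega]^\omega$ has
compact calibre $\omega_1$. Suppose that $Y$ is Lindel\"of and that
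$\mathcal U$ is an open cover of $[\omega]^\omega\times Y$ with no
countable subcover. For each $f$, choose a countable
$\mathcal U(f)\subseteq\mathcal U$ covering $D(f)\times Y$. For
$\alpha<\omega_2$, put
$$
\mathcal U_\alpha=\bigcup_{f\in V_\alpha}\mathcal U(f),\qquad
R_\alpha=\Bigl\{x\in[\omega]^\omega:
\{x\}\times Y\not\subseteq\bigcup\mathcal U_\alpha\Bigr\}.
$$
The sets $R_\alpha$ decrease, and they are nonempty by Lemma
\ref{aleph1}.

\emph{Claim.} If $\delta$ has cofinality $\omega_1$ and a
$\sigma$-compact $F\subseteq[\omega]^\omega$ meets $R_\alpha$ for all
$\alpha<\delta$, then $F$ meets $\bigcap_{\alpha<\delta}R_\alpha$.

Otherwise $\bigcup_{\alpha<\delta}\mathcal U_\alpha$ covers the
Lindel\"of space $F\times Y$, and hence so does a single
$\mathcal U_\alpha$ with $\alpha<\delta$. This proves the Claim.

\emph{Case 1.} For every $f$ there are $q$ and $\alpha$ such that
$Z_f(x)$ is $q$-thick for no $x\in R_\alpha$.

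By closing off, find $\delta$ of cofinality $\omega_1$ at which
$\QQ(\TT_{\mathsf A})$ is chosen, such that each $f\in V_\delta$ has
such $q\in V_\delta$ and $\alpha<\delta$, and such that
$R_\alpha\cap V_\delta\ne\emptyset$ for all $\alpha<\delta$. Let $F$
be the set of Proposition \ref{propA} added over $V_\delta$. By $(i)$
and the Claim, there is $x\in F\cap\bigcap_{\alpha<\delta}R_\alpha$.
This contradicts $(ii)$.

\emph{Case 2.} There is $f$ such that, for all $q$ and $\alpha$, the
set $Z_f(x)$ is $q$-thick for some $x\in R_\alpha$.

Find $\delta$ of cofinality $\omega_1$ at which
$\QQ(\TT_{\mathsf B})$ is chosen, such that $f\in V_\delta$ and, for
all $q\in V_\delta$ and $\alpha<\delta$, there is such an $x$ in
$V_\delta$. By (P3) and a diagonal intersection, we may also require
$R_\alpha\cap V_\delta\in V_\delta$ for all $\alpha<\delta$. Let $F$
be the set of Proposition \ref{propB} added over $V_\delta$, and put
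$F'=\{x\subseteq\omega:Z_f(x)\in F\}$. The map $Z_f$ is continuous on
$\mathcal P(\omega)$ and sends finite sets to finite sets, so $F'$ is
a $\sigma$-compact subset of $[\omega]^\omega$.

By $(i)$, applied to $\{Z_f(x):x\in R_\alpha\cap V_\delta\}$, the set
$F'$ meets each $R_\alpha$ with $\alpha<\delta$. So there is
$x\in F'\cap\bigcap_{\alpha<\delta}R_\alpha$. By $(ii)$,
$Z_f(x)\in D(h)$ for some $h\in V_\delta$. Then $x\in D(h')$, where
$h'(k)=\max\{f(m):m\le h(k)\}$. But $h'\in V_\alpha$ for some
$\alpha<\delta$, whence $x\notin R_\alpha$, a contradiction.
\end{proof}

\section{Analytic sets}
\label{sec.analytic}

We must now show that the compact sets added by $\PP$ give compact
calibre $\omega_1$ only to definable sets. The next lemma reduces
this to a question about their traces on intermediate models.

\begin{lemma}
\label{reflection}
Assume that $V$ satisfies $\mathrm{CH}$, and let $\Gamma$ be
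$\Sig^1_1$ or $\Sig^1_2$. In $W$, let $X\subseteq2^\omega$ have
compact calibre $\omega_1$. Suppose that, for stationarily many
$\delta$ of cofinality $\omega_1$, we have $X\cap V_\delta\in V_\delta$
and, for every compact $K\subseteq X$, there is a set $A\in\Gamma$
coded in $V_\delta$ with
$$
K\cap V_\delta\subseteq A\cap V_\delta\subseteq X.
$$
Then $X\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose not. By (P1), we can choose $\delta$ as in the hypothesis so
that $X\mathbin\triangle A$ has a point in $V_\delta$ for each
$A\in\Gamma$ coded in $V_\delta$. By Shoenfield absoluteness,
$X\cap V_\delta$ is not in $\Gamma$ in the sense of $V_\delta$.

Work in $V_\delta$, and list the subsets of $X\cap V_\delta$ that
belong to $\Gamma$ as $(A_\xi)_{\xi<\omega_1}$. As $\Gamma$ contains
singletons and is closed under countable unions, we can pick distinct
points $x_\xi\in(X\cap V_\delta)\setminus\bigcup_{\eta\le\xi}A_\eta$.
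In $W$, every compact $K\subseteq X$ satisfies
$K\cap V_\delta\subseteq A_\eta$ for some $\eta$, and so contains
only countably many of the $x_\xi$. This is a contradiction.
\end{proof}

The next four results are theorems of ZFC. Let
$g=(g_\xi)_{\xi<\omega_2}$ be the sequence of branches given by a
$\PP$-generic filter $G$. As in the case of a single step,
\begin{equation}
\label{filter}
p\in G\iff g_\xi\in[\,p(\xi)[G\res\xi]\,]
\text{ for every $\xi$ in the support of $p$.}
\end{equation}
Indeed, if $p'$ forces the right-hand side, then $p'\res\xi$ forces
$p'(\xi)\subseteq p(\xi)$ for all $\xi$.

Let $M$ be a candidate and $\alpha\le\omega_2^M$. We say that
$h\in[\TT]^\alpha$ is \emph{$M$-generic} if it is the sequence of
branches given by an $M$-generic filter on $\PP_\alpha^M$. By
(\ref{filter}), this filter is recovered recursively from $M$ and
$h$; we call it $H(h)$. The following is a version of the iteration
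lemma for Souslin proper and non-elementary proper forcing
\cite{js,nep}.

\begin{lemma}
\label{nep}
Let $M$ be a candidate, let $p\in\PP^M$, and let
$e:\omega_2^M\to\omega_2$ be strictly increasing. Then some condition
of $\PP$ forces that $\dot g\circ e$ is $M$-generic and that
$p\in H(\dot g\circ e)$.
\end{lemma}

\begin{proof}
Put $\alpha^*=\sup\{e(\xi)+1:\xi<\alpha\}$ and
$h_\alpha=g\circ(e\res\alpha)$. We prove the following by induction
on $\beta\le\omega_2^M$; the lemma is the case $\alpha=0$,
$\beta=\omega_2^M$.
\begin{quote}
Let $\alpha\le\beta$ and $q\in\PP_{\alpha^*}$, and let $\dot p$ be a
$\PP_{\alpha^*}$-name. Suppose $q$ forces that $\dot h_\alpha$ is
$M$-generic, $\dot p\in\PP^M_\beta$ and
$\dot p\res\alpha\in H(\dot h_\alpha)$. Then some
$q'\in\PP_{\beta^*}$ with $q'\res\alpha^*=q$ forces that
$\dot h_\beta$ is $M$-generic and $\dot p\in H(\dot h_\beta)$.
\end{quote}

For successor $\beta$, the induction hypothesis lets us assume
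$\beta=\alpha+1$. Below $q$, in the extension by $\PP_{e(\alpha)}$,
the model $M[H(h_\alpha)]$ is a candidate. By Lemma \ref{coideals},
the norms it computes for $\TT$ do not exceed the true ones. Apply
Lemma \ref{fusion} to this candidate and the condition
$p(\alpha)[H(h_\alpha)]$. Let $q'(e(\alpha))$ name the resulting
tree, and let $q'$ be trivial on $[\alpha^*,e(\alpha))$.

For limit $\beta>\alpha$, choose $\alpha=\alpha_0<\alpha_1<\cdots$
cofinal in $\beta$, and list the dense open subsets of $\PP^M_\beta$
in $M$ as $(D_n)_{n\in\omega}$. Put $q_0=q$ and $\dot p_0=\dot p$.
Suppose that $q_n$ forces $\dot h_{\alpha_n}$ to be $M$-generic and
$\dot p_n\res\alpha_n\in H(\dot h_{\alpha_n})$. By this genericity,
there is a $\PP_{\alpha_n^*}$-name $\dot p_{n+1}$ such that $q_n$
forces
$$
\dot p_{n+1}\in D_n,\qquad\dot p_{n+1}\le\dot p_n,\qquad
\dot p_{n+1}\res\alpha_n\in H(\dot h_{\alpha_n}).
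$$
Obtain $q_{n+1}\in\PP_{\alpha_{n+1}^*}$ from the induction hypothesis
for $\dot p_{n+1}\res\alpha_{n+1}$. Then $q'=\bigcup_nq_n$ forces
that the $\dot p_n$ generate an $M$-generic filter. Its restriction
to each $\alpha_n$ is included in $H(\dot h_{\alpha_n})$, and is
therefore equal to it. So its sequence of branches is $\dot h_\beta$.
\end{proof}

In what follows, if $N\prec H(\theta)$ is countable and
$\pi:M\to N$ is the inverse of its transitive collapse, we write
$g\circ\pi$ for $g\circ(\pi\res\omega_2^M)$. Every $N$-generic
condition forces that $\dot g\circ\pi$ is $M$-generic, with filter
$\pi^{-1}[\dot G]$. There is a converse:

\begin{lemma}
\label{reading}
If $g\circ\pi$ is $M$-generic, then $\pi[H(g\circ\pi)]\subseteq G$.
Consequently, $\pi(\tau)[G]=\tau[H(g\circ\pi)]$ whenever $\tau\in M$
is a name for a real.
\end{lemma}

\begin{proof}
Put $H=H(g\circ\pi)$. We show by induction on $\alpha$ that
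$\pi[H\res\alpha]\subseteq G$. Let $p\in H\res\alpha$. The support of
$\pi(p)$ is countable and belongs to $N$, so it consists of ordinals
$\pi(\xi)$ with $\xi<\alpha$. For each such $\xi$ and each node $t$,
some member of $H\res\xi$ decides whether $t\in p(\xi)$. Its image
under $\pi$ lies in $G$ and decides $t\in\pi(p(\xi))$ in the same
way. Thus $\pi(p(\xi))[G]=p(\xi)[H]$, and this tree has
$g_{\pi(\xi)}$ as a branch. By (\ref{filter}), $\pi(p)\in G$.
\end{proof}

Let $\alpha$ be a countable ordinal and $J\subseteq\alpha$. A
strictly increasing map $\iota:\alpha\to\omega_2$ has
\emph{pattern $J$} if
\begin{itemize}
\item[$\cdot$] $\iota(\xi)$ has uncountable cofinality for
$\xi\in J$; and
\item[$\cdot$] $\iota(\xi)=\sup\{\iota(\eta)+1:\eta<\xi\}$ for
$\xi\notin J$.
\end{itemize}
Every $J$ is the pattern of some map. For $\pi$ as above,
$\pi\res\omega_2^M$ has pattern $\{\xi:\mathrm{cf}^M(\xi)>\omega\}$.

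Let $c$ be a real coding $\alpha$, $J$ and an analytic set
$B\subseteq[\TT]^\alpha$. A candidate $M'$ \emph{realizes} $c$ if
$c\in M'$ and $M'$ satisfies: ``for some $\iota'$ with pattern $J$,
some condition of $\PP$ forces $\dot g\circ\iota'\in B$''. The
statement that some candidate realizes $c$ is $\Sigma^1_2$ in $c$.

\begin{lemma}
\label{transfer}
Let $c$ be as above and let $\iota:\alpha\to\omega_2$ have pattern
$J$. Some condition of $\PP$ forces $\dot g\circ\iota\in B$ if and
only if some candidate realizes $c$. If $M'$ realizes $c$, the
condition can be chosen to force also that $\dot g\circ\iota$ lies in
a $\PP^{M'}$-generic extension of $M'$.
\end{lemma}

\begin{proof}
For the direct implication, collapse a countable elementary submodel
containing $c$ and $\iota$.

Conversely, let $M'$ realize $c$ through $\iota'$ and $p$. An ordinal
below $\omega_2^{M'}$ that is not in the range of $\iota'$ lies
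either above that range or in the gap immediately below
$\iota'(\xi)$, for some $\xi\in J$. These intervals are countable,
whereas the corresponding intervals for $\iota$ are uncountable.
Hence there is a strictly increasing $e:\omega_2^{M'}\to\omega_2$
with $e\circ\iota'=\iota$. Take the condition given by Lemma
\ref{nep}. It forces that
$\dot g\circ\iota=(\dot g\circ e)\circ\iota'$ belongs to
$M'[H(\dot g\circ e)]$, and that this model satisfies
$\dot g\circ\iota\in B$. Membership in an analytic set is absolute.
\end{proof}

\begin{prop}
\label{trace2}
Let $X\subseteq2^\omega$ belong to $V$, let $G$ be $\PP$-generic over
$V$, and let $K\subseteq2^\omega$ be a compact set in $V[G]$ with
$K\cap V\subseteq X$. Then there is, in $V$, a $\Sig^1_2$ set $A$
with $K\cap V\subseteq A\subseteq X$.
\end{prop}

\begin{proof}
Let $\tau$ be a name for a tree in $2^{<\omega}$ with set of branches
$K$, and let $p$ force $[\tau]\cap V\subseteq X$. Take a countable
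$N\prec H(\theta)$ containing $p$ and $\tau$. Let $\pi:M\to N$ be as
above, with $\pi(\bar p)=p$ and $\pi(\bar\tau)=\tau$. For
$x\in2^\omega$, put
$$
B_x=\{h\in[\TT]^{\omega_2^M}:h\text{ is $M$-generic},\
\bar p\in H(h),\ x\in[\bar\tau[H(h)]]\}.
$$
Since $M$ is countable, $B_x$ is analytic, with a code that is
uniformly recursive in $x$ and a fixed code for $M$. By Lemma
\ref{transfer}, the set
$$
A=\{x\in2^\omega:\text{some condition of $\PP$ forces }
\dot g\circ\pi\in B_x\}
$$
is $\Sig^1_2$.

By Lemma \ref{reading}, a condition witnessing $x\in A$ forces both
$p\in\dot G$ and $x\in[\tau]$. Hence $A\subseteq X$. On the other
hand, an $N$-generic $q\le p$ forces that $\dot g\circ\pi\in B_x$ for
all $x\in[\tau]\cap V$, and so it forces $[\tau]\cap V\subseteq A$.
The proposition follows by density.
\end{proof}

\begin{corol}
\label{sigma12}
If $V$ satisfies $\mathrm{CH}$, then in $W$ every subset of
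$2^\omega$ of compact calibre $\omega_1$ is $\Sig^1_2$.
\end{corol}

\begin{proof}
Let $X$ be such a set. By (P2), Proposition \ref{trace2} applies over
each $V_\delta$ that contains $X\cap V_\delta$. Now use (P3) and
Lemma \ref{reflection}.
\end{proof}

To pass from $\Sig^1_2$ to analytic, we use the method of Solovay
\cite{solovay}. Let $\kappa$ be inaccessible in $L$. A \emph{small
model} is a generic extension of $L$ by a poset of size less than
$\kappa$ in $L$. Consider the statement
\begin{itemize}
\item[$(\star)$] $\kappa=\omega_1$ and every real belongs to a small
model.
\end{itemize}
Both $(\star)$ and CH hold after the L\'evy collapse of $\kappa$ to
$\omega_1$ over $L$.

We recall the standard consequences of $(\star)$. By the intermediate
model theorem, $L[r]$ is a small model for each real $r$. If $V'$ is
a small model, then $\kappa$ is inaccessible in $V'$. So a poset of
size less than $\kappa$ in $V'$ has only countably many subsets in
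$V'$, and has $V'$-generic filters through any condition. The
resulting extensions are small models. Again by the intermediate
model theorem, every real lies in one of them.

\begin{lemma}
\label{small}
Assume $(\star)$, and let $G$ be $\PP$-generic over $V$. For all
reals $r_0\in V$ and $y\in V[G]$, there is a real $r\in V$, with
$r_0\in L[r]$, such that $y$ lies in a $\PP^{L[r]}$-generic extension
of $L[r]$. In particular, $(\star)$ holds in $W$ and in every
$V_\delta$.
\end{lemma}

\begin{proof}
Let $\tau$ name $y$, and let $p$ be any condition. Choose
$N$, $M$, $\pi$, $\bar p$ and $\bar\tau$ as in the previous proof.
Let $B$ be the set of $M$-generic $h\in[\TT]^{\omega_2^M}$ with
$\bar p\in H(h)$, and let $c$ code $B$ together with the pattern $J$
of $\pi\res\omega_2^M$. Let $r$ code $r_0$, $M$ and $c$.

By properness, some condition forces $\dot g\circ\pi\in B$. So some
candidate realizes $c$, and by Shoenfield absoluteness this is also
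true in $L[r]$. Apply Lemma \ref{transfer} inside $L[r]$, to any map
$\iota$ having pattern $J$ there. We find that some condition of
$\PP^{L[r]}$ forces $\dot g\circ\iota\in B$.

It follows that $M'=H(\beth_\omega^+)^{L[r]}$, which is a candidate
in $V$, realizes $c$. Now apply Lemma \ref{transfer} in $V$ to this
candidate. Some condition $q$ forces that $\dot g\circ\pi\in B$ and
that $\dot g\circ\pi\in L[r][H]$ for a filter $H\subseteq\PP^{L[r]}$
generic over $M'$, and hence over $L[r]$. By Lemma \ref{reading}, $q$
forces $p\in\dot G$ and
$\tau=\bar\tau[H(\dot g\circ\pi)]\in L[r][H]$. As $p$ was arbitrary,
the first assertion follows.

The model $L[r][H]$ is small and $\omega_1$ is preserved, so
$(\star)$ holds in $W$. Then $L[y]$ is a small model for each real
$y\in V_\delta$, so $(\star)$ holds in $V_\delta$ as well.
\end{proof}

\begin{prop}
\label{trace1}
Assume $(\star)$, let $X\subseteq2^\omega$ be a $\Sig^1_2$ set coded
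in $V$, and let $G$ be $\PP$-generic over $V$. Suppose that, in
$V[G]$, $K$ is a compact subset of $X$. Then there is, in $V$, an
analytic set $A$ with $K\cap V\subseteq A\subseteq X$.
\end{prop}

\begin{proof}
For a tree $t\subseteq2^{<\omega}$, let $\varphi(t)$ be the statement
``every poset of size less than $\kappa$ forces $[t]\subseteq X$''.
In any universe satisfying $(\star)$, if $V'$ is a small model
containing $t$ and the code of $X$, then
\begin{equation}
\label{solovay}
[t]\subseteq X\iff V'\models\varphi(t).
\end{equation}
This follows from Shoenfield absoluteness, because such posets have
$V'$-generic filters through any condition and every real lies in one
of the resulting extensions.

Write $K=[t]$. By Lemma \ref{small}, $t\in L[r][H]$, where $r\in V$,
the code of $X$ is in $L[r]$, and $H\subseteq\PP^{L[r]}$ is generic
over $L[r]$. Let $\dot t\in L[r]$ name $t$. By (\ref{solovay}) in
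$V[G]$, some $p\in H$ forces $\varphi(\dot t)$ over $L[r]$. In $V$,
put
$$
A=\bigcup\bigl\{[\dot t[H']]:p\in H'\subseteq\PP^{L[r]},\
H'\text{ a filter generic over }L[r]\bigr\}.
$$
Both $\PP^{L[r]}$ and its power set in $L[r]$ are countable in $V$,
so $A$ is analytic. By (\ref{solovay}) in $V$, we have
$A\subseteq X$. If $x\in K\cap V$, then $H$ shows that $x$ satisfies
the definition of $A$ in $V[G]$. By absoluteness, $x\in A$.
\end{proof}

\begin{corol}
\label{sigma11}
If $V$ satisfies $\mathrm{CH}$ and $(\star)$, then in $W$ every
subset of $2^\omega$ of compact calibre $\omega_1$ is analytic.
\end{corol}

\begin{proof}
By Corollary \ref{sigma12}, such a set $X$ is $\Sig^1_2$. For all
large $\delta$ its code is in $V_\delta$, and then
$X\cap V_\delta\in V_\delta$. By (P2) and Lemma \ref{small},
Proposition \ref{trace1} applies over these $V_\delta$. Now use Lemma
\ref{reflection} with $\Gamma=\Sig^1_1$.
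\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Work in $W$. By Theorem \ref{nomichael}, there are no Michael spaces,
and so $(c)\rightarrow(a)$. Lemma \ref{necessary} gives
$(a)\rightarrow(b)$.

Assume $(b)$. Then $X$ has no uncountable closed discrete subset, so
we may suppose that $X\subseteq[0,1]^\omega$. Let
$\psi:2^\omega\to[0,1]^\omega$ be a continuous surjection. The set
$\psi^{-1}[X]$ has compact calibre $\omega_1$, since each of its
uncountable subsets either has uncountable image or has uncountably
many points in one fibre. By Corollary \ref{sigma12}, $\psi^{-1}[X]$
is $\Sig^1_2$, and hence so is $X$.

Every $\Sig^1_2$ set is a union of $\aleph_1$ Borel sets, and Borel
sets are productively Lindel\"of in $W$. Thus, if $Y$ is Lindel\"of,
each open cover of $X\times Y$ has a subcover of size at most
$\aleph_1$. Lemma \ref{aleph1} now yields $(a)$.

Finally, if the ground model is the L\'evy collapse of $L$, then
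$\psi^{-1}[X]$ is analytic by Corollary \ref{sigma11}, which gives
$(c)$.
\end{proof}

\section{Consequences}

Throughout this section we work in the extension by $\PP$ of the
L\'evy collapse of $L$. For metrizable spaces, the chain from Section
1 takes the following form. The equivalences in the top row hold in
ZFC (see \cite{ad}), and $\omega^\omega$ shows that the vertical
arrows cannot be reversed.
$$
\begin{array}{ccccc}
\sigma\text{-compact}&\longleftrightarrow&
\text{Two}\uparrow\text{Menger game}&\longleftrightarrow&
\text{Alster}\\[3pt]
\big\downarrow&&&&\big\downarrow\\[3pt]
\text{analytic}&\longleftrightarrow&
\text{compact calibre }\omega_1&\longleftrightarrow&
\text{productively Lindel\"of}
\end{array}
$$

Productive Lindel\"ofness is preserved by continuous maps and, more
generally, by compact-valued upper semicontinuous maps. So every
metrizable continuous image of a productively Lindel\"of space is
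analytic. This lets us go beyond metrizable spaces.

\begin{corol}
A regular $T_1$ space with a countable network is productively
Lindel\"of if and only if it is analytic.
\end{corol}

\begin{proof}
Only the direct implication needs proof. The space $X$ has a network
$\{F_n:n\in\omega\}$ of closed sets, and each $F_n$ is the zero set
of a continuous $f_n:X\to[0,1]$. The map
$f=(f_n)_{n\in\omega}$ is a continuous injection, so $f[X]$ is
analytic. Refine the topology of $[0,1]^\omega$ by making each set
$\{z:z(n)=0\}$ clopen. The new topology is Polish and has the same
analytic sets, and it makes $f^{-1}:f[X]\to X$ continuous.
\end{proof}

A \emph{Lindel\"of $p$-space} is a Tychonoff space that maps
perfectly onto a separable metrizable space. A space is
\emph{$K$-analytic} if it is the image of $\omega^\omega$ under a
compact-valued upper semicontinuous map.

\begin{corol}
\label{pspace}
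A Lindel\"of $p$-space is productively Lindel\"of if and only if it
is $K$-analytic.
\end{corol}

\begin{proof}
Perfect preimages of analytic spaces are $K$-analytic, and
$K$-analytic spaces are productively Lindel\"of because
$\omega^\omega$ is.
\end{proof}

Other descriptive classes can also be recognized through products.

\begin{corol}
A set $X\subseteq\mathbb R$ is Borel if and only if both $X$ and
$\mathbb R\setminus X$ are productively Lindel\"of. A separable
metrizable space is Polish if and only if its hyperspace of compact
subsets is productively Lindel\"of.
\end{corol}

\begin{proof}
By Souslin's theorem, the Borel sets are the analytic sets with
analytic complement. By Christensen's theorem \cite{christensen}, a
separable metrizable space is Polish exactly when its hyperspace of
compact subsets is analytic.
\end{proof}

The next result concerns the games studied in \cite{ad}.

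\begin{corol}
On productively Lindel\"of metrizable spaces, the Menger game and the
compact-open game are determined and dual. Such a space is Menger if
and only if it is Alster.
\end{corol}

\begin{proof}
By the Hurewicz dichotomy \cite[21.18]{kechris}, an analytic
metrizable space is either $\sigma$-compact or contains a closed copy
of $\omega^\omega$. In the first case it is Alster and Menger, Two
wins the Menger game, and One wins the compact-open game. In the
second case it is neither Alster nor Menger, and the other player
wins each game by diagonalizing in the copy of $\omega^\omega$.
\end{proof}

We end with two questions. The first asks how far Corollary
\ref{pspace} extends; the second, how much of Theorem \ref{main} is
due to the absence of Michael spaces alone.

\begin{prob}
Is it consistent that a Tychonoff space $X$ with
$\beta X\setminus X$ Lindel\"of is productively Lindel\"of exactly
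when it is $K$-analytic?
\end{prob}

\begin{prob}
If there are no Michael spaces, must every productively Lindel\"of
set of reals have the Baire property?
\end{prob}

\end{document}
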